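# Exact thresholds and optimal attacks in network dismantling by physical damage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study networks placed at random in a $D$-dimensional cube, where damaging a tile cuts every link that crosses it. For random damage, we derive the limiting size of the giant component and a closed formula for the threshold. The threshold is strictly larger than the bond-percolation prediction used so far. We then consider an attacker who knows the entire network. For all $D\ge2$, degree exponents $\gamma>2$ and $0<m<1$, we determine up to logarithms how many tiles are needed to reduce the largest component to $N^m$ nodes, under both random and optimal damage. For $\gamma<3$, the optimal attack saves a power of $N$. For $\gamma>3$, it can destroy the giant component only a bounded factor more cheaply than random damage, and we compute this factor exactly near the percolation threshold.

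## I. Introduction

Network robustness is usually measured by deleting nodes or links, either at random or by design [1,2]. The optimal version of this task is the dismantling problem [3,4]. When links occupy space, a single local failure can cut many of them. Neumayer et al. studied the worst single cut of a geographic network [5], and Gold and Cohen studied such attacks on random networks [6].

Blagojević, Bonamassa and Pósfai [7] turned this kind of damage into a percolation process: space is tiled, and each damaged tile removes all links that meet it. For randomly embedded networks, they argued that random tile damage is asymptotically bond percolation. This gives a critical fraction of tiles of order $N^{-1/D}$ when the degree variance is finite. For scale-free networks, they expressed the critical scaling through a numerically estimated exponent. They also simulated a greedy attack. Tile damage has since been included in a benchmarking framework [8], but we know of no proof of these scalings and no bound on the best possible attack.

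Here we prove the following.

1. **Exact solution of random damage** (Theorem 1). It corrects the equations and the threshold of Ref. [7].
2. **Optimal removal of the giant component** (Theorem 3). We give explicit bounds that hold for all attacks and are asymptotically exact near the percolation threshold.
3. **All dismantling exponents** (Theorems 2 and 4). For $2<\gamma<3$, the network collapses, up to logarithms, at the tile fractions
$$f^*_{\rm rand}=N^{-\frac{\gamma-1}{2D}},\qquad f^*_{\rm opt}=N^{-\frac{\gamma-1}{D(\gamma-1)+3-\gamma}} .$$

We use the cut-metric theory of Bollobás, Janson and Riordan [9]. Our picture of a core of hubs with attached leaves comes from work on bond percolation by Bhamidi, Dhara and van der Hofstad [10,11].

Section II defines the model and proves the geometric estimates. Sections III and IV treat random and targeted damage, and Sec. V lists what remains open.

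## II. Intersection graph

Let $D\ge2$. Divide $Q=[0,1]^D$ into $n_{\rm t}=b^{-D}$ tiles of side $b$, with $Nb^D\to\rho\in(0,\infty)$. The nodes have independent uniform positions $x_1,\dots,x_N$. Independently of the positions and of other pairs, nodes $i$ and $j$ are joined by a straight link with probability
$$p_{ij}=1-e^{-w_iw_j/(cN)},\qquad w_i=c(1-\alpha)(N/i)^\alpha,\qquad 0\le\alpha<1 .$$
This is the independent-link form of the static model [12,13], with mean degree $c$ and degree exponent $\gamma=1+1/\alpha$. The case $\alpha=0$ is the Erdős–Rényi (ER) network. Note that $\sum_iw_i\le cN$.

Let $W$ have the limiting distribution of the weights, and put
$$\nu=\mathbb E W^2/c,\qquad \eta=\max(3-\gamma,0).$$
We assume $\nu>1$, so the undamaged network has a giant component. We have $\nu=\infty$ exactly when $\gamma\le3$, and $\alpha\eta=2\alpha-1$ when $\gamma<3$.

The intersection graph [7] joins each link to the tiles it meets. An *attack* is a set of tiles, and it deletes their neighbors in this graph. Let $f_{\rm opt}(M)$ be the smallest fraction of tiles in an attack that leaves no component with more than $M$ nodes. Let $f_{\rm rand}(M)$ be the fraction needed when tiles are damaged in uniformly random order. By monotonicity and concentration of the binomial distribution, we may study $f_{\rm rand}$ by damaging tiles independently.

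Throughout, $L=\ln N$, the letter $C$ denotes constants, and "whp" means with probability tending to one. We write $X\doteq Y$ if whp $L^{-C}\le X/Y\le L^C$. We often use the following Chernoff bound: a sum of independent terms in $[0,\Lambda]$ with mean $\mu$ is at most $C(\mu+\Lambda L)$, except with probability $N^{-10}$.

### A. Link-side degree

A generic segment from $x$ to $y$ enters a new tile each time it crosses a grid hyperplane, so it meets $\|x-y\|_1/b+O(1)$ tiles. Let $g$ be a continuous function, evaluated at tile centers. Taking one Riemann sum for each axis gives
$$b\sum_{t\text{ met}}g(t)\;\longrightarrow\;\Gamma_g(x,y):=\|x-y\|_1\int_0^1g\big(x+r(y-x)\big)\,dr. \tag{1}$$
Two fixed nonparallel segments share only $O(1)$ tiles as $b\to0$.

### B. Tile-side degree

We use the line coordinates of integral geometry [14]. Write $x=p+ru$ and $y=p+r'u$, where $u$ is a unit vector, $p\in u^\perp$ and $r<r'$. Then
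$$dx\,dy=(r'-r)^{D-1}\,dr\,dr'\,dp\,du .$$
A cube of side $b$ projects onto a set of measure $b^{D-1}\|u\|_1$ in $u^\perp$.

**Lemma 1.** *Let $\tau_D=(2^D-1)/2$. The segment between two uniform points of $Q$ meets any given tile with probability at most $(\tau_D+O(b))b^{D-1}$. Moreover, $\iint\Gamma_g=\int g\tau$ for a function $\tau$ that is continuous at the center of $Q$ and equals $\tau_D$ there.*

*Proof.* Suppose a point $z$ divides a chord of direction $u$ into lengths $r_+$ and $r_-$. The pairs on this chord that enclose $z$ have weight
$$F(z,u)=\frac{(r_++r_-)^{D+1}-r_+^{D+1}-r_-^{D+1}}{D(D+1)}\le\frac{1-2^{-D}}{D(D+1)}\,\|u\|_\infty^{-D-1}.$$
The bound holds because chords have length at most $1/\|u\|_\infty$, and it is an equality at the center. Fubini's theorem gives $\tau(z)=\int\|u\|_1F(z,u)\,du$. In polar coordinates,
$$\int\|u\|_1\|u\|_\infty^{-D-1}du=(D+1)\int_{[-1,1]^D}\|x\|_1dx=D(D+1)2^{D-1},$$
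so $\tau=\tau_D$ at the center.

A tile occupies an interval of length $O(b)$ on any chord. The pairs whose segment meets this interval therefore have weight at most $F(z,u)+O(b)$, where $z$ is any point of the interval. Integrating over the projection of the tile and over $u$ proves the first claim. ∎

**Lemma 2.** *For any attack with at most $\lambda b^{1-D}$ tiles, the segment between two uniform points avoids the attack with probability at least $\Phi(\lambda)-O(b)$, where*
$$\Phi(\lambda)=\max\left\{1-\tau_D\lambda,\ \frac{2^D}{(D+1)!\,(1+\lambda)^D}\right\}.$$

*Proof.* The first bound follows from Lemma 1 and a union bound.

For the second, fix $u$. The attack divides each chord into free intervals, and their number exceeds the number of damaged tiles on the chord by at most one. Integrated over $p$, the number of intervals is thus at most $(1+\lambda)\|u\|_1$. Their integrated length is at least $1-\lambda b$.

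An interval of length $\ell$ contributes pair weight $\ell^{D+1}/[D(D+1)]$. By Jensen's inequality, the probability is at least
$$\frac{(1-\lambda b)^{D+1}}{D(D+1)(1+\lambda)^D}\int\|u\|_1^{-D}du .$$
The integral is $D$ times the volume $2^D/D!$ of the $\ell_1$ unit ball. ∎

## III. Random damage

### A. Analytical characterization

Let $G(z)=\mathbb Ee^{-W(1-z)}$ and $H(z)=\mathbb E[We^{-W(1-z)}]/c$ be the generating functions of the degree and the excess degree. For a kernel $q$, write $\|q\|$ for its operator norm on $L^2$.

**Theorem 1.** *Let $g\ge0$ be continuous. Damage each tile $t$ independently with probability $b\,g(t)$, and put $q=e^{-\Gamma_g}$. The relative size of the largest component converges in probability to*
$$S=1-\int_QG(1-s(x))\,dx,$$
*where $s$ is the largest solution with values in $[0,1]$ of*
$$s(x)=\int_Qq(x,y)\,[1-H(1-s(y))]\,dy. \tag{2}$$
*We have $S>0$ if and only if $\nu\|q\|>1$. For uniform damage $g\equiv\lambda$ and $\nu<\infty$, this condition is $\lambda<\lambda_c$, where*
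$$\boxed{\ \lambda_c=\omega\tan\frac\omega2,\qquad \frac{\sin\omega}{\omega}=\nu^{-1/D},\qquad 0<\omega<\pi.\ } \tag{3}$$

*Proof.* We use Theorem 1.1 and Remark 1.5 of Ref. [9]. They concern graphs whose links are conditionally independent with probabilities $a_{ij}/N$, where the matrix $a$ converges in probability, in the cut metric, to an integrable irreducible kernel $\kappa$. The relative size of the largest component then converges to the integral of the largest solution of $\varrho=1-e^{-\kappa\varrho}$, with $\kappa$ acting as an integral operator. This limit is positive exactly when $\|\kappa\|>1$.

Let $\xi_{ij}$ indicate that the segment $x_ix_j$ avoids the damage. Given the positions and the damage, links survive independently with probabilities $p_{ij}\xi_{ij}$. Put $Z_{ij}=\xi_{ij}-q(x_i,x_j)$ for $i\ne j$, and $Z_{ii}=0$.

Fix four generic positions. The four segments of the cycle $1,2,3,4$ pairwise share $O(1)$ tiles, and these are all undamaged with probability $1-O(b)$. By Eq. (1), the four indicators are asymptotically independent, with means given by $q$. Bounded convergence gives $\mathbb E[Z_{12}Z_{23}Z_{34}Z_{41}]\to0$. Hence $\mathbb E\operatorname{tr}Z^4=o(N^4)$, and the spectral norm of $Z/N$ tends to zero in probability.

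Now truncate the weights at $T$. The cut norm of $(Np_{ij}Z_{ij})$ then tends to zero, because $Np_{ij}=w_iw_j/c+O(1/N)$ and multiplication by bounded weights preserves the spectral bound. The truncation changes the normalized $L^1$ norm by $O(\mathbb E(W-T)_+)+o(1)$, which is arbitrarily small. The empirical law of $(w_i,x_i)$ converges and $q$ is continuous, so $(Np_{ij}\xi_{ij})$ converges in the cut metric to
$$\kappa\big((w,x),(w',y)\big)=ww'q(x,y)/c .$$
This kernel is positive and has norm $\nu\|q\|$. Substituting $\varrho(w,x)=1-e^{-ws(x)}$ gives Eq. (2).

For $g\equiv\lambda$, the kernel $q$ is the product of $D$ copies of $e^{-\lambda|r-r'|}$ on $[0,1]$, whose spectrum is classical [15]. An eigenfunction $\chi$ with eigenvalue $\mu$ satisfies
$$\mu\chi''=(\lambda^2\mu-2\lambda)\chi,\qquad \chi'(0)=\lambda\chi(0),\qquad \chi'(1)=-\lambda\chi(1).$$
The positive solution is $\cos\omega(r-\frac12)$ with $\lambda=\omega\tan(\omega/2)$. Its eigenvalue is $2\lambda/(\lambda^2+\omega^2)=\sin\omega/\omega$, which proves Eq. (3). ∎

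The equations of Ref. [7] are obtained by treating $s$ as constant and averaging Eq. (2) over $x$. Their threshold condition is $\nu\iint q=1$. The constant function is not an eigenfunction of $q$, so $\iint q<\|q\|$. The bond-percolation threshold is therefore strictly too small for every $D$ and every finite $\nu>1$.

For an ER network with $c=4$ and $D=2$, Eq. (3) gives $\lambda_c\approx2.64$, while bond percolation gives $2.56$. This difference persists as $N\to\infty$. It arises because central nodes have shorter links, so their links tend to survive together.

### B. Effect of degree distribution

For $\gamma\le3$, a giant component survives at every fixed $\lambda$. To locate the collapse, we follow the largest component through all polynomial sizes.

**Theorem 2.** *For $0<m<1$, we have $f_{\rm rand}(N^m)\doteq N^{-\psi(m)}$, where*
$$\psi(m)=\frac1D\min\Big\{1+m-\alpha,\ \max\big[1-\tfrac\eta2,\ 1-\eta(1-m)\big]\Big\}. \tag{4}$$

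For $\gamma<3$, the exponent equals $(\gamma-1)/(2D)$ on the whole interval $\alpha-\eta/2\le m\le1/2$. This plateau marks the collapse. The three pieces of Eq. (4) correspond to the regimes of bond percolation found in Refs. [10,11], with retention probability $f^{-D}/N$.

The proof uses two lemmas, which will also apply to targeted damage. The first shows that lightly damaged regions contain large components.

A *block* is any cube made of $h^D$ tiles. Its volume is $v=(hb)^D\asymp h^D/N$. Given $J\le N/4$, call the nodes $J<i\le2J$ *hubs* and the nodes $i>N/2$ *leaves*. Among links with both ends in a given block, call the hub–leaf links *spokes* and the hub–hub links *core links*. Put
$$n=Jv,\qquad d=vw_J,\qquad d'=nw_J^2/N,\qquad \beta=L/n+h^{1-D}.$$

**Lemma 3.** *Suppose $v\to0$, $n\ge L^4$, $d\ge L^2$ and $w_J^2\le N$. Whp the following hold in every block.*

*(a) There are $(1+o(1))n$ hubs and $\Theta(nd)$ spokes, and each tile meets $O(\beta nd)$ spokes. If $d'\ge L^2$, the same holds for core links, with $d'$ in place of $d$.*

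*(b) After any $o(nd)$ spokes are deleted, some component has $\Omega(d)$ nodes.*

*(c) Suppose $d'\ge L^2$. After any $o(nd)$ spokes and $o(nd')$ core links are deleted, one component contains at least $2/3$ of the block's hubs and $\Omega(nd/L)$ of its leaves.*

*Proof.* There are at most $n_{\rm t}$ blocks, so Chernoff bounds apply to all of them at once. Each block has $(1+o(1))n$ hubs and $\Theta(Nv)$ leaves. Each hub has $\Theta(d)$ spokes. Each leaf has $O(L)$ spokes, since its expected number is $O(nw_J/N)=O(1)$. If $d'\ge L^2$, there are $\Theta(nd')$ core links.

To bound the load of a tile, condition on which nodes lie in the block. Following Hoeffding [16], partition the hub–leaf pairs into matchings of size $\Theta(n)$. Within a matching the segments are independent. By Lemma 1, rescaled to the block, each meets the tile with probability $O(h^{1-D})$. Thus $O(L+nh^{1-D})$ segments of each matching meet the tile, which is a fraction $O(\beta)$ of all pairs.

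Each pair is linked independently with probability $\Theta(w_J/N)$. The load is therefore $O(\beta nd+L)=O(\beta nd)$. The hub–hub pairs can also be partitioned into matchings of size $\Theta(n)$, and the same argument applies. This proves (a), and (b) follows by averaging over hubs.

For (c), consider a division of the hubs into two parts, each containing at least a third of them. It is crossed by $\Omega(nd')$ core links, except with probability $e^{-\Omega(nd')}$. There are only $2^{O(n)}$ divisions, so whp this holds for all of them.

If no surviving component held $2/3$ of the hubs, the components could be grouped into such a division with no surviving link across it. That is impossible after $o(nd')$ deletions. The large component retains $\Omega(nd)$ spokes, and each leaf receives only $O(L)$ of them. ∎

When $\eta>0$, we apply (c) with $J=\lceil N(v/L^3)^{1/(\alpha\eta)}\rceil$. Provided $J\to\infty$, this choice gives
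$$d'\asymp L^3,\qquad d\ge d',\qquad n\doteq Nv^{2/\eta},\qquad nd\doteq Nv^{1+1/\eta}, \tag{5}$$
where the powers of $L$ depend only on $\alpha$. The condition $w_J^2\le N$ then follows from $n\ge L^4$.

The second lemma bounds the components when only short links remain.

**Lemma 4.** *Fix a symmetric relation "near" on $Q$ such that the points near any given point have volume at most $v$. Put $\bar v=2Lv$. Delete the nodes $i\le K$, and keep only links between near points. Suppose $Q$ is partitioned into at most $n_{\rm t}$ fixed regions of volume at most $v_R$, and that near points lie in the same region. Let $J\ge K$, and suppose numbers $y_i\ge w_i$ satisfy*
$$\bar v\sum_{j>J}p_{ij}y_j\le y_i/2\qquad\text{for all }i>K. \tag{6}$$
*Then, with $y_*=\max_{i>K}y_i$, whp every component has size at most*
$$CL\Big[1+\bar vy_*+v_R\sum_{K<i\le J}(1+\bar vy_i)\Big]. \tag{7}$$

*Proof.* Replace each node by a Poisson number of copies with mean $2L$, with independent positions and links. Whp every node has a copy, so the enlarged graph contains the original one. Call the types $j>J$ *light* and the types $K<j\le J$ *heavy*.

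The copies form a Poisson process. As usual for random connection models [17], exploration through light nodes is then dominated by a branching process. In it, an individual of type $i$ has a Poisson number of children of each light type $j$, with mean $\bar vp_{ij}$.

Let $T_i$ be the total progeny of type $i$. Put $\theta=1/(2+8\bar vy_*)$ and $\zeta_i=\theta(1+4\bar vy_i)\le1/2$. We claim that $\mathbb Ee^{\theta T_i}\le e^{\zeta_i}$. Use $e^\zeta-1\le\frac43\zeta$ on $[0,\frac12]$, the bound $\sum_jp_{ij}\le w_i\le y_i$, and Eq. (6). They give
$$\theta+\bar v\sum_{j>J}p_{ij}(e^{\zeta_j}-1)\le\theta+\tfrac43\theta\bar v\,(y_i+2y_i)=\zeta_i .$$
Induction on the number of generations proves the claim.

The expected number of light copies whose light cluster is larger than $3L/\theta$ is thus $O(NL\cdot N^{-3})$. This bounds the components with no heavy node.

Every other component is reached from the heavy copies in one region. The total number of nodes reached from them has exponential moment, at $\theta$, at most $\exp[\frac83Lv_R\sum_{K<i\le J}\zeta_i]$. Markov's inequality and a union bound over the regions give Eq. (7). ∎

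For $y=w$, condition (6) holds whenever $\bar v\nu_J\le1/2$, where
$$\nu_J:=\frac1{cN}\sum_{j>J}w_j^2\le\begin{cases}CL,&\eta=0,\\ C(N/J)^{\alpha\eta},&\eta>0,\ J\ge1.\end{cases} \tag{8}$$
For $\eta>0$ and $\bar v<1$, it therefore holds for all $J\ge J_*:=\lceil C_0N\bar v^{1/(\alpha\eta)}\rceil$, where $C_0$ is a large constant. Summing the weights gives
$$\sum_{2\le i\le J_*}(1+\bar vw_i)\le CN\bar v^{1/\eta}. \tag{9}$$

*Proof of Theorem 2.* Let $A$ be a sufficiently large constant.

**Upper bound.** Take $h=\lfloor N^\psi L^{-A}\rfloor$ and damage tiles with probability $3L/h$. A link of $\ell_\infty$ length greater than $hb$ survives with probability at most $N^{-3}$, so whp none survives.

Apply Lemma 4 with $K=0$, the single region $Q$, and "near" meaning within $\ell_\infty$ distance $hb$. Then $\bar v\le CN^{D\psi-1}L^{1-AD}$. In all cases below, $y_*=O(N^\alpha)$. Since $D\psi\le1+m-\alpha$, we have $L\bar vy_*=o(N^m)$.

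- If $\eta=0$, take $J=0$ and $y=w$. Condition (6) follows from Eq. (8) and $D\psi\le1$.
- If $\eta>0$ and $m\le1/2$, take $J=0$ and $y_i=cN^\alpha i^{-1/2}$. The inequality $\min(1,r)\le r^{1/(2\alpha)}$ gives $p_{ij}\le CN^{\eta/2}(ij)^{-1/2}$. Hence $\sum_jp_{ij}y_j\le CN^{\eta/2}Ly_i$, and (6) follows from $D\psi\le1-\eta/2$.
- If $\eta>0$ and $m>1/2$, take $J=J_*$ and $y=w$. Since $D\psi\le1-\eta(1-m)$, the right side of Eq. (9) is $o(N^m/L)$.

In each case the bound (7) is $o(N^m)$.

**Lower bound.** If $\psi=1/D$, apply Theorem 1 with a small $\lambda$. Otherwise take $h=\lceil N^\psi L^A\rceil$, so that $v\to0$, and damage tiles with probability $f=1/(hL)$. A link inside a block meets at most $Dh$ tiles, so it is cut with probability at most $D/L$.

Suppose first that $D\psi=1+m-\alpha$. Whp node 1 has $\Theta(vw_1)=\Theta(N^mL^{AD})$ links to leaves in a block containing it. By Markov's inequality, whp almost all of them survive.

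In the remaining case, $\eta>0$ and $D\psi=\max[1-\eta/2,\,1-\eta(1-m)]$. Use the choice (5). Since $D\psi\ge1-\eta/2$, we have $n\ge L^4$, and Lemma 3 applies.

Condition on the network. The number of spokes cut in a block is at most the sum of the loads of its damaged tiles. This sum has mean $O(nd/L)$ and independent terms of size $O(\beta nd)$. Since $\beta L\to0$, whp it is $o(nd)$ in every block. The same argument applies to core links, so (c) holds in every block.

Two blocks that differ by a shift of one tile share all but $O(L+n/h)=o(n)$ of their hubs. Their large components must therefore intersect, and all these components coincide. Summing over $\Theta(1/v)$ disjoint blocks gives a component with
$$\Omega\big(nd/(vL)\big)\ge Nv^{1/\eta}L^{-C}$$
nodes, where $C$ does not depend on $A$. This exceeds $N^m$ because $D\psi\ge1-\eta(1-m)$. ∎

## IV. Targeted damage

We now let the attacker see all positions and links. The lower bounds below hold for all attacks simultaneously, so they also cover the greedy attack of Ref. [7].

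### A. Removing the giant component

Let $\lambda_{\rm opt}$ be the infimum of those $\lambda$ for which, for every fixed $\varepsilon>0$, whp $f_{\rm opt}(\varepsilon N)\le\lambda b$. Theorem 1 gives $\lambda_{\rm opt}\le\lambda_c$.

**Theorem 3.** *Let*
$$\lambda_-=\max\left\{\frac{2(1-1/\nu)}{2^D-1},\ \ 2\Big(\frac{\nu}{(D+1)!}\Big)^{1/D}-1\right\}.$$
*For each $\lambda<\lambda_-$ there is $\varepsilon>0$ such that whp every attack with at most $\lambda b^{1-D}$ tiles leaves a component of at least $\varepsilon N$ nodes. In particular, $\lambda_{\rm opt}\ge\lambda_-$. Moreover,*
$$\lambda_{\rm opt}\sim\frac{2(\nu-1)}{2^D-1}\quad\text{as }\nu\downarrow1,\qquad\qquad \lambda_{\rm opt}\le\sqrt{2\nu}\quad\text{for }D=2 .$$

The proof needs a uniform exponential form of the spectral criterion for a giant component. The criterion is due to Bollobás, Borgs, Chayes and Riordan [18], and Ref. [9] gives exponential bounds for irreducible limit kernels. We prove the form we need directly.

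**Lemma 5.** *For $T>1$ and $0<\delta<1$ there is $\varepsilon>0$ with the following property for large $N$. Let $a$ be a symmetric $N\times N$ matrix with zero diagonal, entries in $[0,T]$, and largest eigenvalue at least $(1+4\delta)N$. Then the graph with independent link probabilities $a_{ij}/N$ has a component of at least $\varepsilon N$ nodes, except with probability $e^{-\varepsilon N}$.*

*Proof.* Let $z\ge0$ be a top eigenvector with largest entry 1, and put $k=\delta/T$. One of the intervals $[k^{r+1},k^r)$, $0\le r\le\lceil1/k\rceil$, contains at most $kN$ entries of $z$. For this $r$, put $\sigma=k^r$ and $X=\{i:z_i\ge\sigma\}$.

Nodes outside $X$ contribute at most $2Tk\sigma=2\delta\sigma$ to $\sum_ja_{ij}z_j/N$. Therefore
$$\frac1N\sum_{j\in X}a_{ij}z_j\ge(1+2\delta)z_i\qquad(i\in X),$$
and in particular $|X|\ge N/T$.

Explore the graph on $X$ one node at a time, starting a new component whenever the current one is exhausted. While at most $k\sigma N$ nodes have been discovered, exploring $i$ discovers new nodes of expected total $z$-weight at least $(1+\delta)z_i$. The weight of the discovered but unexplored nodes thus has drift at least $\delta\sigma$.

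The number of new neighbors in a step is dominated by ${\rm Bin}(N,T/N)$, so the increments have bounded exponential moments. Run $t=\lfloor k\sigma N/(2+2T)\rfloor$ steps. By the Chernoff and exponential martingale bounds, except with probability $e^{-\Omega(N)}$, at most $k\sigma N$ nodes are discovered and the unexplored ones have weight at least $\delta\sigma t/2$. They all belong to one component, and each has weight at most 1. ∎

*Proof of Theorem 3.* The condition $\lambda<\lambda_-$ is equivalent to $\nu\Phi(\lambda)>1$. Truncate the weights to $\bar w_i=\min(w_i,T_0)$. Choose $T_0$ so large that the corresponding value $\bar\nu=\mathbb E\min(W,T_0)^2/c$ still satisfies $\bar\nu\Phi(\lambda)>1$.

Fix an attack, and let $\xi_{ij}$ indicate that the segment $x_ix_j$ avoids it. Put $a_{ij}=N(1-e^{-\bar w_i\bar w_j/(cN)})\xi_{ij}$ for $i\neq j$. The Rayleigh quotient of $a/N$ at the vector $\bar w$ is
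$$(1+o(1))\,\frac{\sum_{i\ne j}\bar w_i^2\bar w_j^2\,\xi_{ij}}{cN\sum_i\bar w_i^2}.$$
By Lemma 2, its mean is at least $\bar\nu\Phi(\lambda)-o(1)$. Moving one node changes it by $O(1/N)$. By the bounded-differences inequality, it exceeds $1+4\delta$ for a fixed $\delta>0$, except with probability $e^{-\Omega(N)}$.

Lemma 5 now gives a component of linear size, with failure probability $e^{-\Omega(N)}$ uniformly in the attack. There are only $\exp[O(b^{1-D}L)]=e^{o(N)}$ attacks, so a union bound proves the first claim.

For $\nu\downarrow1$, apply Theorem 1 with $g=\lambda g_0$, where $\int g_0=1$. This damages $(1+o(1))\lambda b^{1-D}$ tiles. We have $q=1-\lambda\Gamma_{g_0}+O(\lambda^2)$ uniformly. The constant kernel has the simple top eigenvalue 1, so first-order perturbation and Lemma 1 give
$$\|q\|=1-\lambda\int g_0\tau+O(\lambda^2).$$
Concentrating $g_0$ near the center makes $\int g_0\tau$ arbitrarily close to $\tau_D$. Hence $\limsup_{\nu\downarrow1}\lambda_{\rm opt}/(\nu-1)\le1/\tau_D$, which matches $\lambda_-$.

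Finally, let $D=2$, $\lambda>\sqrt{2\nu}$ and $h=\lceil2/(\lambda b)\rceil$. Index the tiles by integers $(z_1,z_2)$. Damage the least populated residue class of $z_1+z_2$ modulo $h$, and likewise that of $z_1-z_2$. This uses at most $2n_{\rm t}/h\le\lambda/b$ tiles.

Both $z_1+z_2$ and $z_1-z_2$ change by one when a link enters a new tile, so no link crosses these diagonal walls. They divide the square into boundedly many cells of area at most $2/\lambda^2+o(1)<1/\nu$. The nodes of each cell form an independently thinned network whose kernel has norm below one. By the result quoted from Ref. [9], it has no giant component. ∎

Equation (3) gives $\lambda_c\sim3(\nu-1)/D$ as $\nu\downarrow1$ and $\lambda_c\sim2\nu^{1/D}$ as $\nu\to\infty$. Consequently,
$$\lim_{\nu\downarrow1}\frac{\lambda_c}{\lambda_{\rm opt}}=\frac{3(2^D-1)}{2D},\qquad \limsup_{\nu\to\infty}\frac{\lambda_c}{\lambda_{\rm opt}}\le\big((D+1)!\big)^{1/D}.$$
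Since $\lambda_c/\lambda_-$ is continuous in $\nu$, the gain from targeting is bounded over all finite $\nu>1$ by a constant that depends only on $D$. Near the threshold, the gain is $9/4$ in the plane and $7/2$ in three dimensions. For large $\nu$ in the plane, it lies asymptotically between $\sqrt2$ and $\sqrt6$.

### B. Optimal dismantling exponents

Hubs give the attacker a second option, because one tile removes a node of any degree. The next theorem shows that combining hub removal with walls is optimal up to logarithms.

**Theorem 4.** *For $0<m<1$, we have $f_{\rm opt}(N^m)\doteq N^{-\varphi(m)}$, where*
$$\boxed{\ \varphi(m)=\min\left\{\frac{1+m}{D+\alpha},\ \max\left[\frac1{D+\alpha\eta},\ \frac{1+\eta m}{D(1+\eta)}\right]\right\}.\ } \tag{10}$$

*Proof.* Let $A$ be a sufficiently large constant.

**Upper bound.** Take $h=\lfloor N^\varphi L^{-A}\rfloor$. Damage every tile that has a coordinate divisible by $h$. Also damage the tiles containing the first $K=\lceil N/h\rceil$ nodes. The total fraction of tiles is $O(1/h)$.

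Every surviving link stays inside one cell of the resulting grid. Apply Lemma 4 with these cells as regions, "near" meaning in the same cell, $v_R=v=(hb)^D$ and $y=w$. We have $y_*=O(h^\alpha)$ and $(D+\alpha)\varphi\le1+m$. Hence
$$L\bar vy_*=O(L^2h^{D+\alpha}/N)=o(N^m).$$

If $\varphi\le1/(D+\alpha\eta)$, which always holds for $\eta=0$, then Eq. (8) gives $\bar v\nu_K\le1/2$. We take $J=K$, and the sum in Eq. (7) is empty.

Otherwise $\eta>0$ and $D\varphi-1\le-\eta(1-m)/(1+\eta)$. We take $J=\max(K,J_*)$. By Eq. (9), the sum contributes $O(LN\bar v^{1+1/\eta})=o(N^m)$.

**Lower bound.** If $\varphi=1/D$, apply Theorem 3. Otherwise take $h=\lceil N^\varphi L^A\rceil$, so that $v\to0$. Consider any attack on a fraction at most $1/(hL^2)$ of the tiles. The cube contains $(1-o(1))/v$ disjoint blocks, so one of them has at most $2h^{D-1}/L^2$ damaged tiles.

Both choices of $J$ below satisfy $J\ge N/h$. This gives $n=\Omega(h^{D-1})$ and $\beta=O(Lh^{1-D})$. By Lemma 3(a), the attack cuts only a fraction $O(1/L)$ of the spokes in this block. When $d'\ge L^2$, the same holds for core links.

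Suppose first that $\varphi=(1+m)/(D+\alpha)$, and take $J=\lceil N/h\rceil$. Then $w_J^2=O(h^{2\alpha})=o(N)$ and
$$d\asymp h^{D+\alpha}/N\asymp N^mL^{A(D+\alpha)}.$$
Lemma 3(b) gives a component with more than $N^m$ nodes.

In the remaining case, $\eta>0$ and $\varphi$ equals the inner maximum in Eq. (10). Use the choice (5). Since $\varphi\ge1/(D+\alpha\eta)$, we have $vh^{\alpha\eta}\ge L^3$, which gives $J\ge N/h$. Lemma 3(c) yields a component with at least $Nv^{1+1/\eta}L^{-C}$ nodes, where $C$ does not depend on $A$. This exceeds $N^m$ because $D\varphi-1\ge-\eta(1-m)/(1+\eta)$.

The events of Lemma 3 do not depend on the attack, so the conclusion holds for all attacks at once. ∎

For $\gamma<3$, Eq. (10) has the plateau $\varphi=1/(D+\alpha\eta)$ on
$$\frac{1-\alpha}{D+\alpha\eta}\le m\le\frac{D-\alpha}{D+\alpha\eta}.$$
Across this interval, a polylogarithmic increase in the number of tiles reduces the largest component by a power of $N$. The plateau gives the value of $f^*_{\rm opt}$ stated in the Introduction.

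For $\gamma<3$, each of the three expressions in Eq. (10) is strictly larger than its counterpart in Eq. (4). Hence $\varphi(m)>\psi(m)$ for every $m$. For $\gamma\ge3$, we have $\varphi(m)>\psi(m)$ exactly when $m<\alpha$, that is, when the target size is below the largest degree.

As an example, take $D=2$ and $\gamma=2.5$, one of the cases simulated in Ref. [7]. Up to logarithms, random damage causes the collapse after $N^{5/8}$ tiles. The optimal attack needs $N^{4/7}$ tiles.

## V. Discussion

Random tile damage in a randomly embedded network is described by percolation with a position-dependent kernel. Bond percolation gives the correct exponents for random damage, but not the correct threshold.

The benefit of targeting depends on the degree distribution. With finite degree variance, full knowledge of the network saves only a bounded factor in removing the giant component. With $\gamma<3$, it saves a power of $N$ at every polynomial target size. An attack that is optimal up to logarithms needs only the positions of the highest-weight nodes and a regular grid of walls.

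Several questions remain open. We have not determined the logarithmic factors in Theorems 2 and 4, or the exact value of $\lambda_{\rm opt}$ away from $\nu=1$. Theorem 4 bounds the cost of the greedy attack from below, but does not show whether that attack attains the optimal exponent. Our proofs also assume independent straight links and uniform node positions. Curved links and distance-dependent wiring would need different geometric estimates.

## References

[1] R. Albert, H. Jeong and A.-L. Barabási, Nature **406**, 378 (2000).

[2] D. S. Callaway, M. E. J. Newman, S. H. Strogatz and D. J. Watts, Phys. Rev. Lett. **85**, 5468 (2000).

[3] S. Janson and A. Thomason, *Dismantling sparse random graphs*, arXiv:0709.1787.

[4] A. Braunstein, L. Dall'Asta, G. Semerjian and L. Zdeborová, *Network dismantling*, arXiv:1603.08883.

[5] S. Neumayer, G. Zussman, R. Cohen and E. Modiano, *Assessing the vulnerability of the fiber infrastructure to disasters*, IEEE/ACM Trans. Netw. **19** (2011).

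[6] O. Gold and R. Cohen, *Coping with physical attacks on random network structures*, arXiv:1312.6189.

[7] L. Blagojević, I. Bonamassa and M. Pósfai, *Network dismantling by physical damage*, arXiv:2412.09524; Commun. Phys. **8** (2025). Our comparisons refer to the December 2024 preprint.

[8] Q. Mao, *A unified framework for node, edge, directed and spatial network dismantling*, arXiv:2612.46288.

[9] B. Bollobás, S. Janson and O. Riordan, *The cut metric, random graphs, and branching processes*, arXiv:0901.2091.

[10] S. Bhamidi, S. Dhara and R. van der Hofstad, *Multiscale genesis of a tiny giant for percolation on scale-free random graphs*, arXiv:2107.04103.

[11] S. Dhara and R. van der Hofstad, *Barely supercritical percolation on Poissonian scale-free networks*, arXiv:2107.04106.

[12] K.-I. Goh, B. Kahng and D. Kim, Phys. Rev. Lett. **87**, 278701 (2001).

[13] I. Norros and H. Reittu, Adv. Appl. Probab. **38**, 59 (2006).

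[14] L. A. Santaló, *Integral Geometry and Geometric Probability* (Addison-Wesley, 1976).

[15] H. L. Van Trees, *Detection, Estimation, and Modulation Theory, Part I* (Wiley, 1968).

[16] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).

[17] M. D. Penrose, *On a continuum percolation model*, Adv. Appl. Probab. **23**, 536 (1991).

[18] B. Bollobás, C. Borgs, J. Chayes and O. Riordan, *Percolation on dense graph sequences*, Ann. Probab. **38**, 150 (2010).
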